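# Stable bundles on Calabi–Yau threefolds and finiteness of the modified Witten genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified Witten genus of a vector bundle $E$ with $c_1(E)=0$ on a Calabi–Yau threefold is determined by the rank and by the integer $c_3(E)/2$. In heterotic string theory this integer is the net number of generations. We prove that its absolute value is less than $10^{14}$ for all semistable anomaly-free bundles, of all ranks, on all Calabi–Yau threefolds of Picard number one. The main step is an inequality between $c_2$ and $c_3$ of a semistable sheaf. It holds on every polarized Calabi–Yau threefold, and its constants are absolute.

## Introduction

The modified Witten genus (MWG) of Gritsenko [G] attaches a Jacobi form to a holomorphic vector bundle $E$ on a compact complex manifold $M$. If $M$ is a threefold and $E$ has rank $r$ and $c_1(E)=0$, then by [G, §1]
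$$
\chi(M,E;\tau,z)=\frac{c_3(E)}{2}\,\phi_{0,\frac32}(\tau,z)\left(\frac{\vartheta(\tau,z)}{\eta(\tau)}\right)^{r-3}.
\tag{0.1}
$$
Here $\vartheta$ is the odd Jacobi theta-series and $\phi_{0,3/2}=\vartheta(\tau,2z)/\vartheta(\tau,z)$.

The questions in [G, §2] concern which Jacobi forms come from geometry. The case of most interest in physics is that of a Calabi–Yau threefold with a stable bundle satisfying $c_2(E)=c_2(M)$. Such a pair is a compactification of the heterotic string, (0.1) is its $(0,2)$ elliptic genus, and $|c_3(E)|/2$ is its net number of generations. Douglas, Reinbacher and Yau [DRY] raised the problem of bounding this number. For $E=T_M$ it is Yau's problem of bounding the Euler number.

We solve this problem for Picard number one. For all such threefolds and all such bundles,
$$
|c_3(E)|/2<10^{14}
$$
(see Theorem 1.2). Thus only finitely many Jacobi forms occur in each rank. It is not known whether the threefolds themselves form finitely many families.

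The proof combines two inequalities. Let $H$ be the ample generator. Apart from a few small values of $H^3$, we have
$$
|c_3(E)|\le 4\sqrt{13}\;\frac{(c_2(E)\cdot H)^{3/2}}{(H^3)^{1/2}},
\qquad
c_2(M)\cdot H\le 4.1\cdot 10^8\,(H^3)^{1/3}
$$
(see Theorems 1.3 and 1.4). The unknown degree $H^3$ cancels between them. The first inequality is the main one, and a version of it holds for every Picard number. The exponent $3/2$ is the one suggested by the attractor mechanism in [DRY].

For fixed $(M,H)$, rank, $c_1$ and $c_2$, the finiteness of $c_3$ goes back to Maruyama [Ma]. Bounds for the Euler number in terms of a polarization are given in [KW] and [K]. Bayer, Macrì and Toda [BMT] conjectured an inequality for the third Chern character. Li, Liu, Perry and Zhao [LLPZ] have proved an inequality of that type using the Frobenius morphism, and have deduced the Castelnuovo bound conjecture for curves up to a constant term (see also [Li]). A bound of Castelnuovo's shape is not enough for our purpose, since it has a term linear in $c_2(E)\cdot H$.

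Xu [X] has recently bounded the Hodge numbers of all Calabi–Yau threefolds, which settles the case $E=T_M$. One of his proofs uses a lower bound for normalized Seshadri constants outside codimension two, together with jets along the diagonal. Our §3 takes this plan from him. We derive the Seshadri bound, with explicit constants, from Theorem 1.3, and we do not use the results of [X] or [LLPZ].

Several ideas in §2 also have predecessors. Isolating $\operatorname{ch}_3$ by pulling back along a map of large degree is the method of [BMS], and the Frobenius morphism is used for this purpose in [S] and [LLPZ]. Producing a divisor from an unstable extension is the argument of Mumford and Reider [R]. Our additional step is to differentiate the resulting polar part, somewhat as in [EKL], until it contradicts Bogomolov's inequality.

## §1. Bounds for the modified Witten genus

A *Calabi–Yau threefold* is a smooth complex projective threefold $M$ with $K_M\cong\mathcal O_M$ and $H^1(M,\mathcal O_M)=0$. Let $H$ be an ample divisor. Semistability always means slope semistability with respect to $H$, and Chern classes are taken up to numerical equivalence. We put
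$$
v=H^3,\qquad s=\min\bigl(v,\ \min_D D\cdot H^2\bigr),
$$
where $D$ runs over the prime divisors of $M$. If $M$ has Picard number one, we always take for $H$ an ample generator of the Néron–Severi group modulo torsion. Then $s=v$.

**Definition 1.1.** A vector bundle $E$ on $M$ is *admissible* if it is semistable, $c_1(E)=0$ and $c_2(E)\cdot H\le c_2(M)\cdot H$.

This includes the anomaly condition $c_2(E)=c_2(M)$, as well as its variants with a hidden bundle or with five-branes. By Yau's theorem $T_M$ is admissible and $c_2(M)\cdot H\ge0$.

**Theorem 1.2.** *Let $E$ be an admissible bundle of any rank on a Calabi–Yau threefold of Picard number one. Then*
$$
|c_3(E)|/2<10^{14}.
$$
*In particular, for each $r$ the MWG takes only finitely many values on the set of all such pairs $(M,E)$ of rank $r$.*

To state the main inequality we put
$$
\psi(\lambda)=\inf_{0<u\le1}\Bigl(13u+\frac\lambda u\Bigr)=
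\begin{cases}2\sqrt{13\lambda},&0\le\lambda\le13,\\ 13+\lambda,&\lambda\ge13.\end{cases}
$$

**Theorem 1.3.** *Let $(M,H)$ be a polarized Calabi–Yau threefold of any Picard number. Let $E$ be a semistable torsion-free sheaf with $c_1(E)=0$, and put $c=c_2(E)\cdot H$. Then*
$$
c_3(E)\le 2c\,\psi(c/s).
$$
*If $E$ is locally free, the same bound holds for $|c_3(E)|$.*

*Remark.* We have $c\ge0$ by Bogomolov's inequality. Since $s\ge1$, every semistable bundle with $c_1=0$ on every polarized Calabi–Yau threefold satisfies $|c_3(E)|\le 2c^2+26c$.

**Theorem 1.4.** *If $M$ has Picard number one, then $c_2(M)\cdot H\le4.1\cdot10^8\,v^{1/3}$.*

**Corollary 1.5.** *A one-dimensional closed subscheme $Z$ of degree $d$ in a polarized Calabi–Yau threefold satisfies*
$$
-\chi(\mathcal O_Z)\le d\,\psi(d/s).
$$

This is Theorem 1.3 for the ideal sheaf $I_Z$, which has $c_2(I_Z)\cdot H=d$ and $c_3(I_Z)/2=\chi(I_Z)=-\chi(\mathcal O_Z)$.

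**Example 1.6.** A complete intersection $Z$ of members of $|H|$ and $|lH|$ has $d=lv$ and $-\chi(\mathcal O_Z)=\frac12(d^2/v+d)$. So the passage from the exponent $3/2$ to the exponent $2$ for large $c/s$ cannot be avoided.

*Proof of Theorem 1.2.* We use Theorems 1.3 and 1.4, which are proved in §2 and §3. Riemann–Roch, Kodaira vanishing and the non-negativity of Fujita's $\Delta$-genus [F] give
$$
\frac v6+\frac{c_2(M)\cdot H}{12}=h^0(H)\le v+3,
\qquad\text{hence}\qquad c_2(M)\cdot H\le10v+36.
\tag{1.1}
$$
If $v<12$, then $c\le146$ and $c/v\le46$, so $|c_3(E)|/2\le146\cdot59$. If $v\ge12$, then $c/v\le13$, and
$$
|c_3(E)|/2\le2\sqrt{13}\,\bigl(c/v^{1/3}\bigr)^{3/2}\le2\sqrt{13}\,(4.1\cdot10^8)^{3/2}<6\cdot10^{13}.
$$
The last assertion follows from (0.1). ∎

## §2. Frobenius pull-back and polar parts

In this section we prove Theorem 1.3. Its second assertion follows from the first one applied to $E$ and $E^*$.

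### A differential operator

By the theorem of Ein and Lazarsfeld [EL], $K_M+4H=4H$ is globally generated. Four general sections define a finite morphism $f:M\to\mathbb P^3$ of degree $64v$. We fix $f$ and a nowhere vanishing $3$-form $\omega$. The following construction applies over $\mathbb C$, and also to a reduction of $(M,H,f,\omega)$ over an algebraically closed field of characteristic $p>64v$.

Let $t_0,t_1,t_2$ be three of the four sections. Then
$$
\alpha=t_0^3\,d(t_1/t_0)\wedge d(t_2/t_0)=t_0\,dt_1\wedge dt_2-t_1\,dt_0\wedge dt_2+t_2\,dt_0\wedge dt_1
$$
is a section of $\Omega^2_M(12H)$. For a local section $w$ of $\mathcal O(jH)$, $j\in\mathbb Z$, we define $\partial w$ in a local trivialization of $H$ by
$$
(\partial w)\,\omega=dw\wedge\alpha-\frac j{12}\,w\,d\alpha .
$$
A change of trivialization multiplies $w$ by $g^j$ and $\alpha$ by $g^{12}$, and the terms containing $dg$ cancel. So we obtain operators
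$$
\partial:\mathcal O(jH)\to\mathcal O((j+12)H),\qquad \partial(gw)=g\,\partial w+\theta(g)\,w,
$$
where $\theta\in H^0(T_M(12H))$ is defined by $\theta(g)\,\omega=dg\wedge\alpha$.

**Lemma 2.1.** *For every prime divisor $D_0$ one can choose $t_0,t_1,t_2$ so that $\theta$ is transversal to $D_0$ at its generic point.*

*Proof.* Choose $t_0$ not vanishing identically on $D_0$. The three ratios $t_i/t_0$ generate the function field of the surface $f(D_0)$, so two of them have independent differentials there. The map $D_0\to f(D_0)$ has degree at most $64v$ and is therefore separable. Hence $\alpha$ restricts to a non-zero $2$-form on $D_0$. For a local equation $x$ of $D_0$, this means that $dx\wedge\alpha$ does not vanish at the generic point. ∎

### Reduction modulo $p$

Let $E$ be as in Theorem 1.3, of rank $r$. By Flenner's restriction theorem [HL, 7.1.1], there are an integer $m$, a smooth surface $S\in|mH|$ and a smooth curve $\Gamma\subset S$ cut out by a second member of $|mH|$, such that $E|_S$ is torsion free and $E|_\Gamma$ is a semistable vector bundle.

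We spread out all these data over a finitely generated subring of $\mathbb C$. For every large prime $p$ this gives a reduction over an algebraically closed field of characteristic $p$, which we denote by the same letters. After shrinking the base, the reduction has the same intersection numbers and all the properties listed above. This includes the semistability of $E$ and $E|_\Gamma$, which is an open condition [HL, 2.3.1].

We may also assume that $D\cdot H^2\ge s$ for every prime divisor $D$ of the reduction. Indeed, integral subschemes of bounded degree are parametrized by a scheme of finite type over the base, and the geometric generic fibre has no prime divisor of degree less than $s$.

Below, all constants are independent of $p$. We normalize degrees and slopes by
$$
\deg A=\frac{c_1(A)\cdot H^2}{v},\qquad \mu(A)=\frac{\deg A}{\operatorname{rk}A}.
$$
Let $F$ be the absolute Frobenius morphism and put $G=F^*E$. Since $F$ is flat, $G$ is torsion free and $\operatorname{ch}_i(G)=p^i\operatorname{ch}_i(E)$. It carries the canonical connection $\nabla(e\otimes g)=e\otimes dg$.

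We use two results of Langer [La, Corollary 2.5 and §3]. Their constants depend only on the rank, on the polarization, and on a twist which makes the tangent bundle globally generated. So they do not depend on $p$.

* **(L1)** The Harder–Narasimhan slopes of the Frobenius pull-back of a semistable sheaf of degree zero are bounded. We fix $b>0$ such that the slopes of $G$ lie in $[-b,b]$. The slopes of $G|_\Gamma$ are bounded too.
* **(L2)** The discriminant $\Delta=2\operatorname{rk}\cdot\, c_2-(\operatorname{rk}-1)c_1^2$ of a semistable sheaf satisfies $\Delta\cdot H\ge-C/(p-1)^2$.

The number $\Delta\cdot H$ is an integer. Hence, for large $p$, Bogomolov's inequality $\Delta\cdot H\ge0$ holds for all semistable sheaves of rank at most $r+1$.

Put $B=2(r+1)b$. Let $A$ be a torsion-free sheaf of rank at most $r+1$ and degree $-k\le0$. Suppose that its Harder–Narasimhan factors have ranks $r_i$ and slopes $\mu_i\le b$. Then
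$$
\sum_i r_i|\mu_i|\le k+B.
\tag{2.1}
$$
Bogomolov's inequality and the Hodge index theorem, applied to each factor, give
$$
\frac2v\operatorname{ch}_2(A)\cdot H\le\sum_i r_i\mu_i^2\le(k+B)\max_i|\mu_i|\le(k+B)^2.
\tag{2.2}
$$

### Polar parts

Let $\mathcal K$ be the sheaf of rational functions. A *polar part of level $n$* is a non-zero $\mathcal O$-linear map
$$
\varphi:G\to(\mathcal K/\mathcal O)\otimes\mathcal O(-nH).
$$
Its *divisor* is the smallest effective divisor $D$ such that the image lies in $\mathcal O_D(D-nH)$. We have $D\neq0$, and we put $k(\varphi)=D\cdot H^2/v$.

**Lemma 2.2.** *A polar part of level $n$ with $k=k(\varphi)$ satisfies*
$$
nk\le p^2c/v+(k+B)^2.
$$

*Proof.* By the minimality of $D$, the image $Q$ of $\varphi$ coincides with $\mathcal O_D(D-nH)$ at the generic points of $D$. The quotient is supported in dimension at most one. Therefore $c_1(Q)=D$, and by the Hodge index theorem
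$$
\operatorname{ch}_2(Q)\cdot H\le\tfrac12D^2\cdot H-nkv\le v\bigl(\tfrac12k^2-nk\bigr).
$$
The kernel $A$ of $\varphi$ has degree $-k$ and slopes at most $b$, and
$$
\frac2v\operatorname{ch}_2(A)\cdot H\ge-2p^2c/v-k^2+2nk.
$$
Now apply (2.2). ∎

**Lemma 2.3.** *Let $\varphi$ be a polar part of level $n$. Suppose that a prime divisor $D_0$ has multiplicity $\nu$ in its divisor, with $0<\nu<p$. Then there is a polar part $\varphi'$ of level $n-12$ with $k(\varphi')\le2k(\varphi)$, in whose divisor $D_0$ has multiplicity $\nu+1$.*

*Proof.* Choose $\partial$ as in Lemma 2.1. It acts on rational sections and preserves regular ones, so we can define
$$
\varphi'(e)=\partial(\varphi(e))-\varphi(\nabla_\theta e).
$$
The two Leibniz rules show that $\varphi'$ is $\mathcal O$-linear. If $D$ is the divisor of $\varphi$, the poles of $\varphi'$ are bounded by $D+D_{\mathrm{red}}\le2D$.

At the generic point of $D_0$, take a local equation $x$ and a section $e$ with $\varphi(e)=gx^{-\nu}$, where $g$ is a unit. Up to poles of order at most $\nu$, we have $\varphi'(e)=-\nu\,\theta(x)\,g\,x^{-\nu-1}$. The coefficient is a unit. ∎

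These two lemmas give a vanishing theorem.

**Proposition 2.4.** *Let $\lambda>c/s$. For all large $p$ we have $H^2(M,G(nH))=0$ whenever $n\ge p\,\psi(\lambda)$.*

*Proof.* Put
$$
\sigma=s/v\le1,\qquad u=\min\bigl(1,\sqrt{\lambda/13}\bigr),\qquad a=\lambda/u,\qquad k_0=\sigma up.
$$
Then $\psi(\lambda)=a+13u$, $a\ge13u$ and $c/v<\sigma\lambda$.

*Step 1. No polar part of level $n\ge(a+u)p$ satisfies $k_0\le k(\varphi)\le2k_0$.*

The function $nk-k^2$ increases on $[k_0,2k_0]$, because $2k_0\le n/2$. On this interval it is therefore at least
$$
k_0(n-k_0)\ge\sigma up\cdot ap=\sigma\lambda p^2 .
$$
On the other hand, Lemma 2.2 gives $nk-k^2\le p^2c/v+4Bp+B^2$. For large $p$ these inequalities are incompatible.

*Step 2. If $n\ge p\,\psi(\lambda)$ and $H^2(G(nH))\ne0$, there is a polar part $\varphi_0$ of level $n$ with $k(\varphi_0)<k_0$.*

By Serre duality there is a non-split extension
$$
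0\to\mathcal O(-nH)\to A\to G\to0 .
$$
The sheaf $A$ is torsion free, of degree $-n$, with slopes at most $b$. Moreover $\frac2v\operatorname{ch}_2(A)\cdot H=n^2-2p^2c/v$. By (2.2), for large $p$,
$$
\max_i|\mu_i|\ge\frac{n^2-2p^2c/v}{n+B}\ge n-B-\frac{2pc}{av}\ge n-2k_0 .
$$
The last inequality holds because $c/(av)<\sigma u$.

Since $n\ge26k_0$, the number $n-2k_0$ exceeds both $b$ and $(n+B)/2$ for large $p$. So the last Harder–Narasimhan quotient $A\to R$ has slope at most $2k_0-n$, and by (2.1) it has rank one.

This slope is less than $-b$, so $R$ is not a quotient of $G$. Hence $\mathcal O(-nH)\to R^{**}$ is non-zero, and $R^{**}=\mathcal O(D'-nH)$ with $D'\ge0$ and $D'\cdot H^2/v\le2k_0$. Dividing by $\mathcal O(-nH)$ we get a map
$$
\varphi_0:G\to\mathcal O_{D'}(D'-nH).
$$
If it were zero, the map $A\to R^{**}$ would split the extension. So $\varphi_0$ is a polar part with $k(\varphi_0)\le2k_0$. Step 1 improves this to $k(\varphi_0)<k_0$.

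*Step 3. No such $\varphi_0$ exists.*

Fix a component $D_0$ of its divisor. We construct, for all $j\ge0$, a polar part $\varphi_j$ of level $n-12j$ with $k(\varphi_j)<k_0$, in whose divisor $D_0$ has multiplicity $\nu_j\ge j+1$.

Suppose that $\varphi_j$ is given. Since $D_0\cdot H^2\ge s$, we have $\sigma\nu_j\le k(\varphi_j)<\sigma up$. Thus
$$
j+1\le\nu_j<up\le p.
\tag{2.3}
$$
Lemma 2.3 therefore applies and gives $\varphi_{j+1}$ with $\nu_{j+1}=\nu_j+1$ and $k(\varphi_{j+1})<2k_0$. By (2.3) its level is at least $n-12up\ge(a+u)p$. So Step 1 gives $k(\varphi_{j+1})<k_0$.

This completes the construction. But (2.3) cannot hold for all $j$. ∎

### End of the proof of Theorem 1.3

Fix $\lambda>c/s$. Put $J=\lceil p\,\psi(\lambda)/m\rceil$ and $G_j=G(jmH)$. We use the exact sequences
$$
0\to G_{j-1}\to G_j\to G_j|_S\to0,\qquad 0\to G_{j-1}|_S\to G_j|_S\to G_j|_\Gamma\to0 .
$$
By (L1) there is a constant $j_0$ such that $h^0(G_j|_\Gamma)=0$ for $j<-j_0$ and $h^1(G_j|_\Gamma)=0$ for $j>j_0$. Hence, for $j\ge-j_0$,
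$$
h^0(G_j|_\Gamma)=rm^3vj+O(1),\qquad h^1(G_j|_\Gamma)=O(1).
$$
For $0\le j\le J$ it follows that
$$
h^0(G_j|_S)\le\sum_{i\le j}h^0(G_i|_\Gamma)=\tfrac12rm^3vj^2+O(p),\qquad
h^2(G_j|_S)\le\sum_{i>j}h^1(G_i|_\Gamma)=O(1).
$$
In the same way $h^0(G)\le\sum_{j\le0}h^0(G_j|_S)=O(1)$.

Riemann–Roch on $S$ gives $\chi(G_j|_S)=\frac12rm^3vj^2-mcp^2+O(p)$. The leading terms containing the rank cancel, and we obtain
$$
h^1(G_j|_S)\le mcp^2+O(p)\qquad(0\le j\le J).
$$
By Proposition 2.4 we have $h^2(G_J)=0$. Therefore
$$
\tfrac12p^3c_3(E)=\chi(G)\le h^0(G)+h^2(G)\le O(1)+\sum_{j=1}^Jh^1(G_j|_S)\le c\,\psi(\lambda)\,p^3+O(p^2).
$$
Let $p\to\infty$ and then $\lambda\to c/s$. Theorem 1.3 is proved. ∎

## §3. Curves of small degree and the second Chern class

In this section we prove Theorem 1.4. We work over $\mathbb C$, assume that $M$ has Picard number one, and put $N=v^{1/3}$. For $N\le6000$ the theorem follows from (1.1). So we assume that $N\ge6000$.

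By Corollary 1.5, a one-dimensional subscheme $Z$ of degree $d\le13v$ satisfies
$$
-\chi(\mathcal O_Z)\le\sqrt{52}\,(d/N)^{3/2}.
\tag{3.1}
$$
Since $52<6^3$, this implies
$$
\chi(\mathcal O_Z)\ge0\qquad\text{if }d<N/6.
\tag{3.2}
$$

The Seshadri constant $\varepsilon(x)$ is the infimum of $H\cdot C/\operatorname{mult}_xC$ over the integral curves $C$ through $x$. We use two facts due to Demailly [Laz, 5.1.17].

* If $\varepsilon(x)>k+3$, then $K_M+H=H$ separates $k$-jets at $x$.
* If $0<\epsilon<\varepsilon(x)$, then $lH$ separates $\lfloor\epsilon l\rfloor$-jets at $x$ for all large $l$.

**Lemma 3.1.** *Let $C$ be an integral curve of degree $d$ with a point $x$ of multiplicity $m$. If $d<mN/12$, then $m\le2$ and $p_a(C)\le1$.*

*Proof.* Put $t=\lceil N/12\rceil$. Since $h^0(H)\ge v/6\ge\binom{t+2}3+2$, two distinct members of $|H|$ have multiplicity at least $t$ at $x$. Both contain $C$, because $d<tm$. Both are integral, because $H$ is a generator. Hence $d\le v$, and (3.1) applies to $C$.

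Let $\widetilde{\mathcal O}$ be the normalization of $\mathcal O_{C,x}$. For $j\ge1$ the space $\widetilde{\mathcal O}/\mathfrak m_x^j\widetilde{\mathcal O}$ has dimension $jm$, and the image of $\mathcal O_{C,x}$ in it has dimension at most $\binom{j+2}3$. Thus
$$
p_a(C)\ge jm-\binom{j+2}3 .
$$
For $3\le m\le9$, the choice $j=1$ gives $p_a(C)-1\ge m-2\ge(m/3)^{3/2}$. For $m\ge9$, take $j=\lfloor\sqrt m\rfloor\ge\frac34\sqrt m$. Then $\binom{j+2}3\le jm/2$, and
$$
p_a(C)-1\ge\tfrac38m^{3/2}-1\ge(m/3)^{3/2}.
$$
So if $m\ge3$, then (3.1) gives $(m/3)^3<52\,(m/12)^3$, that is, $64<52$. Hence $m\le2$. Then $d<N/6$, and $p_a(C)\le1$ by (3.2). ∎

**Lemma 3.2.** *There is a point $x$ with $\varepsilon(x)\ge N/12$.*

*Proof.* Suppose not. Since $M$ is not uniruled, a very general point lies on no rational curve. By Lemma 3.1 it then lies on a smooth elliptic curve of degree less than $N/12$. So there is an irreducible component $T$ of the Hilbert scheme whose members cover $M$ and whose general member is such a curve.

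Take a complete irreducible curve $T'\subset T$ through a general point. Its members sweep out a closed set $Y$ of dimension two, which contains an ample divisor. A general member $C$ of $T$ is not contained in $Y$, but it meets $Y$. So it meets some member $Z$ of $T'$ in a non-empty finite scheme.

Since $\chi(\mathcal O_C)=\chi(\mathcal O_Z)=0$, we get $\chi(\mathcal O_{C\cup Z})<0$. This contradicts (3.2). ∎

**Proposition 3.3.** *The threefold $M$ contains only finitely many integral curves of degree less than $N/515$. At every point outside these curves, $\varepsilon(x)\ge N/1030$.*

*Proof.* The second assertion follows from the first one and Lemma 3.1.

Put $k=\lceil N/12\rceil-4$ and $R=\binom{k+3}3$. By Lemma 3.2 there is an $R$-dimensional subspace $V\subset H^0(H)$ which maps isomorphically to the $k$-jets at some point. Let $J^k(H)$ be the bundle of $k$-jets. Its determinant is $\mathcal O(RH)$, because $K_M$ is trivial. So the determinant of $V\otimes\mathcal O\to J^k(H)$ defines a Wronskian divisor $W\in|RH|$. Every prime divisor has multiplicity at most $R$ in $W$.

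For $y\in M$, let $\kappa_j(y)$ be the dimension of the cokernel of $V\to\mathcal O_y/\mathfrak m_y^{j+1}$. We claim that
$$
\operatorname{mult}_yW\ge\sum_{j=0}^k\kappa_j(y).
\tag{3.3}
$$
Choose a basis $w_i$ of $V$ adapted to the order of vanishing at $y$. In local coordinates $W$ is given by the determinant of the partial derivatives $w_i^{(\beta)}$, $|\beta|\le k$. Each term of this determinant has order at least $\sum_i\operatorname{ord}_yw_i-\sum_\beta|\beta|$. For $0\le j\le k$, the number of $i$ with $\operatorname{ord}_yw_i>j$ exceeds the number of $\beta$ with $|\beta|>j$ by exactly $\kappa_j(y)$. Summing over $j$ gives (3.3).

Now suppose that there are infinitely many integral curves of some degree $d$. They form a bounded family. So there are a smooth projective surface $\Sigma$, fibred over a curve, and a morphism $\pi:\Sigma\to M$ onto a prime divisor $D$, such that a general fibre $C$ is smooth and irreducible with $\pi^*H\cdot C=d$.

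Choose $\partial$ as in Lemma 2.1 for $D$. Let $y$ be the image of a general point of $\Sigma$, and let $C$ be the fibre through that point. Then $\operatorname{mult}_yW\le R$, the divisor $D$ is smooth at $y$, and $\pi$ is a local isomorphism onto $D$. There are analytic coordinates at $y$ in which $D=\{x=0\}$ and $\theta=\partial/\partial x$.

Fix $0\le j\le k$. Consider the $w\in V$ for which $\pi^*w$ and $\pi^*(\partial w)$ both vanish on the scheme $(j+1)C$. Since $C$ has trivial normal bundle, they form a subspace of codimension at most
$$
(j+1)(d+1)+(j+1)(13d+1)=(j+1)(14d+2).
$$
For such a $w$, the restrictions of $w$ and $\partial w/\partial x$ to $D$ vanish to order at least $j+1$ at $y$. So $w$ lies in the ideal $\mathfrak m_y^{j+1}+(x^2)$, whose colength is $(j+1)^2$. It follows that
$$
\kappa_j(y)\ge(j+1)^2-(j+1)(14d+2).
$$
Insert this in (3.3) and divide by $(k+1)(k+2)/6$. We get $k+3\ge(2k+3)-3(14d+2)$, that is, $k\le42d+6$. Since $N\ge6000$, this gives $d\ge(N-120)/504>N/515$. ∎

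The last lemma turns separation of jets into positivity of the cotangent bundle.

**Lemma 3.4.** *Let $\gamma:C\to M$ be a non-constant morphism from a smooth projective curve, and put $d=\deg\gamma^*H$. Suppose that its image contains a point $x$ with $\varepsilon(x)>\epsilon>0$. Then every line bundle quotient $Q$ of $\gamma^*\Omega^1_M$ has degree at least $-8d/\epsilon$.*

*Proof.* Let $q$ be the degree of $Q$. The kernel $K$ of $\gamma^*\Omega^1_M\to Q$ has rank two and degree $-q$. Take $l$ large and put $k=\lfloor\epsilon l\rfloor$.

The sheaf of algebras $\mathcal A=\gamma^*J^k(\mathcal O)$ has an augmentation ideal $I$ with $I/I^2=\gamma^*\Omega^1_M$. Let $I'\subset I$ be the preimage of $K$, and put
$$
\mathfrak a=\sum_{i+2j>k}I^i\,I'^{\,j}.
$$
Locally $\mathcal A=\mathcal O_C[x_1,x_2,x_3]/(x_1,x_2,x_3)^{k+1}$ and $I'=(x_1^2,x_2,x_3)$. The ideal $\mathfrak a$ is spanned by the monomials of weight greater than $k$, where the variables have weights $1,2,2$.

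The sheaf $\mathcal J=\gamma^*J^k(lH)$ is an invertible $\mathcal A$-module. Hence $\mathcal J/\mathfrak a\mathcal J$ is a vector bundle, and it has a filtration with quotients
$$
Q^{\otimes i}\otimes S^jK\otimes\gamma^*\mathcal O(lH),\qquad i+2j\le k .
$$
This bundle is generically generated by $H^0(M,lH)$, so its degree is non-negative:
$$
\sum_{i+2j_1+2j_2\le k}\Bigl(ld+\bigl(i-\tfrac12(j_1+j_2)\bigr)q\Bigr)\ge0 .
$$
The sum runs over the lattice points of a simplex with barycentre $(k/4,k/8,k/8)$. Divide it by $l$ and by the number of terms, and let $l\to\infty$. We obtain $d+\epsilon q/8\ge0$. ∎

*Proof of Theorem 1.4.* Let $S$ be a smooth very ample divisor which contains none of the finitely many curves of Proposition 3.3. Take a rational number $\epsilon$ with $0<\epsilon<N/1030$, and put $t=8/\epsilon$.

Every curve in $S$ has a point with $\varepsilon(x)>\epsilon$. By Lemma 3.4 the $\mathbb Q$-twisted bundle $\Omega^1_M|_S\langle tH\rangle$ is nef. Its Chern classes are $c_1=3tH$ and $c_2=c_2(M)+3t^2H^2$. The top self-intersection of its tautological class equals $c_1^2-c_2$ and is non-negative. Since $S$ is numerically a multiple of $H$, we get
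$$
c_2(M)\cdot H\le6t^2v=384\,N^3/\epsilon^2 .
$$
Let $\epsilon\to N/1030$, and note that $384\cdot1030^2<4.1\cdot10^8$. ∎

## §4. The tangent bundle and some questions

For $E=T_M$ the MWG is the elliptic genus $\frac12e(M)\,\phi_{0,3/2}$. If the Picard number is one, then $e(M)=2-2h^{2,1}(M)$.

**Corollary 4.1.** *A Calabi–Yau threefold of Picard number one has $h^{2,1}(M)\le10^{14}$. If its elliptic genus is not zero, then*
$$
H^3\le52\,(c_2(M)\cdot H)^3 .
$$

*Proof.* The first assertion is Theorem 1.2 for $T_M$. The second is clear if $c_2(M)\cdot H>13v$. Otherwise Theorem 1.3 gives $e(M)^2\,v\le208\,(c_2(M)\cdot H)^3$, and $e(M)^2\ge4$. ∎

Theorem 1.2 covers only dimension three and Picard number one, and we have not tried to optimize its constant. We leave the following questions open.

**Question 1.** *The true bound.* What is the largest value of $|c_3(E)|$ in Theorem 1.2? Almost all of our constant comes from §3. For the quintic, Theorem 1.3 alone gives $|c_3(E)|/2\le1140$.

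**Question 2.** *Higher Picard number.* Is $c_3(E)$ bounded for the bundles with $c_1(E)=0$ and $c_2(E)=c_2(M)$ which are semistable for some polarization of some Calabi–Yau threefold? Theorem 1.3 gives a positive answer on any set of polarized threefolds on which $(c_2(M)\cdot H)^3/s$ is bounded.

**Question 3.** *Higher dimension.* Do only finitely many Jacobi forms occur as the MWG of such bundles in each dimension and rank? By [G, (1.11)], in dimension four this is a question about the single number $\chi(M,E)$.
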